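\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hameo}{\mathrm{Hameo}}

\title{H\"older and differentiable counterexamples\\ to the Arnold conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Arnold conjecture is true for Hamiltonian diffeomorphisms of symplectically aspherical manifolds, and false for Hamiltonian homeomorphisms in dimension at least four. We show that it already fails for much more regular maps.

On every closed connected symplectic manifold of dimension at least four, we construct a Hamiltonian homeomorphism with exactly one fixed point which is $\frac13$-H\"older, as is its inverse. It is smooth away from the fixed point, and its derivative is $O(r^{-2})$ at distance $r$ from that point. This rate is optimal: on tori, the same estimates with $o(r^{-2})$ imply the Arnold conjecture. We also construct counterexamples which are differentiable at every point.
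\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Arnold conjecture}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Arnold predicted that the number of fixed points of a Hamiltonian diffeomorphism of $M$ is bounded below by the least number of critical points of a smooth function on $M$. This was proved for the standard torus by Conley and Zehnder \cite{CZ}, where the bound is $2n+1$. Rudyak and Oprea \cite{RO}, following Floer and Hofer, proved it for all symplectically aspherical manifolds. Outside this class, smooth counterexamples have recently been found \cite{OAI,J,JY,BK}.

Within the aspherical class, the conjecture can fail only through a loss of regularity. On surfaces it persists for homeomorphisms \cite{Ma}. In higher dimensions, Buhovsky, Humili\`ere and Seyfaddini \cite{BHS1} constructed on every $M$ a Hamiltonian homeomorphism with only one fixed point. They later showed that a version of the conjecture phrased in terms of spectral invariants survives \cite{BHS2,BHS3}.

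\subsection{How regular can a counterexample be?}

The homeomorphism of \cite{BHS1} is produced by infinitely many applications of an $h$-principle, followed by the collapse of a wild tree. Neither step provides a modulus of continuity. This leaves room to hope that H\"older continuity, or the existence of a symplectic differential at every point, restores the conjecture. Our first result shows that even the two together do not.

\begin{theo}\label{theo:intro}
Every closed connected symplectic manifold of dimension at least $4$ carries Hamiltonian homeomorphisms $f$ with exactly one fixed point, of each of the following two kinds.
\begin{enumerate}
\item The maps $f$ and $f^{-1}$ are H\"older continuous with exponent $\frac13$.
\item The maps $f$ and $f^{-1}$ are differentiable at every point, with symplectic differential, and are H\"older continuous with any prescribed exponent smaller than $\frac13$.
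\end{enumerate}
\end{theo}

Hamiltonian homeomorphisms are understood in the strong sense of Oh and M\"uller, recalled in Section \ref{sec:hameo}, and their group is denoted by $\Hameo(M,\omega)$. We say that a homeomorphism has \emph{isolated singularities} at a finite set $P$ if, outside any given neighborhood of $P$, it agrees with some Hamiltonian diffeomorphism. Here is the precise result.

\begin{theo}[Main Theorem]\label{theo:main}
Let $(M,\omega)$ be closed and connected of dimension $2n\ge4$, and let $\delta\in[0,1]$. There is $f\in\Hameo(M,\omega)$ with exactly one fixed point $p$, and with an isolated singularity at $p$, such that
\[
d(f^{\pm1}(x),x)\le C\,d(x,p)^{1+\delta},\qquad
\|Df^{\pm1}(x)\|\le C\,d(x,p)^{-2-12\delta}
\]
for some constant $C$ and all $x\neq p$.
\end{theo}

Theorem \ref{theo:intro} follows at once. If $\delta>0$, the first estimate says that $f^{\pm1}$ is differentiable at $p$ with differential the identity. For the H\"older bounds, put $\beta=2+12\delta$ and consider $x,y$ near $p$ with $d(y,p)\le d(x,p)=r$ and $d(x,y)=\ell$. Their images are at distance $O(r)$, which is $O(\ell)$ if $\ell>r/2$. If $\ell\le r/2$, this distance is also $O(\ell r^{-\beta})$. Since $\min(r,\ell r^{-\beta})\le \ell^{1/(1+\beta)}$, the H\"older exponent is $1/(3+12\delta)$. We note also that for $\delta=0$ the maps $f^{\pm1}$ lie in the Sobolev space $W^{1,q}$ for all $q<n$.

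\subsection{Can the singularity be weakened further?}

The rate $d(x,p)^{-2}$, obtained for $\delta=0$, is exactly where rigidity ends.

\begin{theo}\label{theo:sharp}
Let $f$ be a homeomorphism of the standard symplectic torus $\T^{2n}$ whose fixed point set $P$ is finite, and which has isolated singularities at $P$. Suppose that for each $p\in P$, as $x\to p$,
\[
d(f(x),x)=O\big(d(x,p)\big),\qquad \|Df(x)\|=o\big(d(x,p)^{-2}\big).
\]
Then $f$ has at least $2n+1$ fixed points.
\end{theo}

Thus replacing $o$ by $O$ lowers the minimal number of fixed points from $2n+1$ to $1$ when $n\geq2$. We stress that this optimality concerns the growth of the derivative. We have not proved that $\frac13$ is the best H\"older exponent, and we leave the following open.

\begin{question}
Does the Arnold conjecture hold for Hamiltonian homeomorphisms of $\T^{2n}$ which are H\"older continuous with an exponent larger than $\frac13$?
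\end{question}

\subsection{A brief outline of the construction}

We begin with the flow of a Morse function, single out a saddle $p$, and move every other fixed point $q$ into $p$. As in \cite{BHS1}, the point $q$ travels along an invariant curve. The obstacle is that $p$ and $q$ have different actions. In \cite{BHS1} this difference is carried by the curve, which coils ever more tightly near its end. In the smooth constructions of \cite{JY}, the actions are adjusted before the fixed points are merged, which cannot reduce their number to one on an aspherical manifold.

Our main new ingredient stores the action difference in the map, and so lets the curve end in a \emph{straight ray}. We describe it for $\delta=0$. Surround a stable ray of $p$ by the cone over a small solid torus whose core is a transverse knot. Take a Hamiltonian which is homogeneous of degree zero, equal to a constant $A$ inside this cone and to $0$ outside a slightly larger one. It is discontinuous at $p$. Nevertheless it can be chosen so that its orbits stay on small tori, whatever the value of $A$. Its flow is then a homeomorphism, too close to the identity to create fixed points, which shifts the action along the ray by $A$. At distance $r$ from $p$ it makes about $A/r^2$ turns, and this is the origin of the exponents $-2$ and $\frac13$.

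For the right value of $A$, one smooth perturbation joins $q$ to the ray by an invariant curve. Finally, an explicit modification in a thin neighborhood of the curve pushes $q$ all the way into $p$. Since the curve ends in a straight ray, this modification is Lipschitz.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and recalls the $h$-principle of \cite{BHS1}. In Section \ref{sec:needle} we deduce Theorem \ref{theo:main} from the existence of invariant curves with straight ends. These curves are constructed in Sections \ref{sec:initial} to \ref{sec:connect}. Theorem \ref{theo:sharp} is proved in Section \ref{sec:sharp}.

\section{Preliminaries from $C^0$-symplectic topology}\label{sec:prelim}

We fix a Riemannian distance $d$ on $M$. For conjugate Darboux coordinates $(u,v)$, Hamilton's equations read $\dot u=\partial_vH$, $\dot v=-\partial_uH$. The corresponding vector field and flow are $X_H$ and $\phi_H^t$. We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds with constants independent of the point. Throughout, $b:\R\to[0,1]$ is a smooth non-increasing function, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

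We will use twice the following theorem of Yorke \cite{Yo}: a non-constant periodic orbit of an $L$-Lipschitz vector field in Euclidean space has period at least $2\pi/L$.

\subsection{Hamiltonian homeomorphisms with an isolated singularity}\label{sec:hameo}

Following \cite{OM}, a \emph{Hamiltonian homeomorphism} is the time-one map of an isotopy which is a uniform limit of smooth Hamiltonian flows whose Hamiltonians converge uniformly. These maps form a group.

Fix $\delta\in[0,1]$ and $p\in M$, and write $r(x)=d(x,p)$. For $\beta\ge0$, let $\G(\beta)$ be the set of $g\in\Hameo(M,\omega)$ which have an isolated singularity at $p$ and satisfy
\[
r(g(x))\asymp r(x),\qquad d(g(x),x)\lesssim r(x)^{1+\delta},\qquad \|Dg(x)\|\lesssim r(x)^{-\beta}.
\]
Clearly $\G(\beta)\G(\beta')\subset\G(\beta+\beta')$. A finite product of elements of $\G(\beta)$ with disjoint supports in $M\setminus\{p\}$ lies in $\G(\beta)$. As a symplectic matrix and its inverse have the same norm, $\G(\beta)$ is stable under inversion. Theorem \ref{theo:main} asks for an element of $\G(2+12\delta)$ fixing only $p$.

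\begin{lemma}\label{lem:cutoff}
Let $K_t$ be a continuous Hamiltonian, smooth away from $p$, with $|dK_t|\lesssim r^{1+\delta}$. Its time-one map $g$ satisfies all the conditions defining $\G(\beta)$, except possibly the bound on $Dg$.
\end{lemma}

\begin{proof}
Normalize so that $K_t(p)=0$. The smooth Hamiltonians $(1-b(r/c))K_t$ converge uniformly to $K_t$ as $c\to0$, and satisfy the same gradient bound uniformly in $c$. All their flows therefore change $r$ by a bounded factor in unit time, and agree with the flow of $K_t$ outside a ball of radius $O(c)$. The claims follow.
\end{proof}

\subsection{A quantitative $h$-principle for curves}

By the \emph{tracks} of a homotopy of curves we mean the paths followed by individual points. The next statement is proved in \cite[Section 2.2]{BHS1}, by methods from \cite{BO}.

\begin{prop}\label{prop:hp}
Let $\gamma_0,\gamma_1:[0,1]\to W$ be embedded arcs, equal near their ends, in a symplectic manifold of dimension at least $4$ equipped with a distance. Suppose they are joined by a homotopy relative to the ends, of zero symplectic area, whose tracks have diameter less than $\eta$. Then there is a compactly supported Hamiltonian, vanishing near the ends of the arcs, whose flow moves points by less than $2\eta$ and whose time-one map takes $\gamma_0(t)$ to $\gamma_1(t)$ for all $t$.
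\end{prop}

We need it for lines rather than arcs.

\begin{corol}\label{cor:hp}
Let $W$ be as above, with a complete Riemannian distance. For $1\le i\le m$, let $\gamma_0^i,\gamma_1^i:\R\to W$ be proper embeddings, curves with different indices $i$ being disjoint. Suppose that $\gamma_0^i$ and $\gamma_1^i$ are joined by a compactly supported homotopy of zero area whose tracks have diameter less than $\eta$. Then there is a compactly supported Hamiltonian diffeomorphism $\theta$, moving points by at most $20m\eta$, with $\theta\circ\gamma_0^i=\gamma_1^i$ for all $i$.
\end{corol}

\begin{proof}
We treat one index at a time, with supports avoiding the curves of the other indices. Choose a compact interval $J$ so large that the homotopy is stationary outside $J$, and also on an arc of diameter greater than $10\eta$ at each end of $J$. Since $2+1<\dim W$, we may assume that the homotopy over $J$ misses the other curves and the two tails parametrized by $\R\setminus J$. Apply Proposition \ref{prop:hp} inside a thin neighborhood of its image, which meets the tails only within two short arcs $e_\pm$ adjacent to the ends.

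The resulting map $\theta'$ is as required, except on $e_\pm$. The isotopy keeps $e_\pm$ in a thin tube of diameter less than $8\eta$ around the line. Its Hamiltonian vanishes near both ends of $e_\pm$, so $\theta'(e_\pm)$ and $e_\pm$ agree near their ends and have equal actions. By the classical, non-quantitative $h$-principle (see \cite[Lemma A.3]{BO}), a Hamiltonian isotopy supported in this tube, away from the rest of the line, brings $\theta'(e_\pm)$ back to $e_\pm$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

Let $a:[0,\infty)\to(0,1]$ solve $a'=-a^{1+\delta}$ with $a(0)=1$, and put
\[
w(s)=a(s)^{1+3\delta}.
\]
The function $w$ decreases to $0$, and all derivatives of $\log w$ are bounded. In Darboux coordinates $(U,V,Z)\in\R\times\R\times\R^{2n-2}$, a \emph{horn} is a set of the form
\[
\{\,0<U<c_0,\quad |V|<c_0U^{1+5\delta},\quad |Z|<c_0U^{1+3\delta}\,\},\qquad c_0>0.
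\]
On first reading one may take $\delta=0$. Then $a(s)=w(s)=e^{-s}$ and horns are cones.

The main step is the following statement.

\begin{theo}\label{theo:curves}
There are distinct points $p,q_1,\dots,q_m$ of $M$ and non-degenerate quadratic forms $Q_1,\dots,Q_m$ on $\R^{2n-2}$ with the following property. For every small enough $\eps>0$, there are a map $g\in\G(2+8\delta)$ whose fixed points are exactly these points, and disjoint smooth embeddings $\alpha_1,\dots,\alpha_m:\R\to M\setminus\mathrm{Fix}(g)$, such that for each $i$:
\begin{enumerate}
\item $g(\alpha_i(t))=\alpha_i(t+1)$ for all $t$.
\item In some Darboux coordinates $(u,v,z)$ centered at $q_i$, we have $g=\phi^\eps_{uv+Q_i(z)}$ near $q_i$, and $\alpha_i(t)=(e^{\eps t+\mathrm{const}},0,0)$ for $t\ll0$.
\item In some Darboux coordinates $(U,V,Z)$ centered at $p$, which depend on $i$, we have $g=\phi^\eps_{-U^{1+\delta}V}$ on a horn, and $\alpha_i(t)=(a(\eps t+\mathrm{const}),0,0)$ for $t\gg0$.
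\end{enumerate}
\end{theo}

\subsection{From invariant curves to a single fixed point}\label{sec:needle}

We first remove the fixed point of a linear model by pushing it to infinity along an unstable ray.

Let $Q$ be a non-degenerate quadratic form and let $H_0=uv+Q(z)$ on $\R^{2n}$. Fix a smooth non-decreasing function $\varrho(u)\ge1$ equal to $u$ for $u\ge2$, and set
\[
s=\log\varrho(u),\qquad h=H_0,\qquad \zeta=\phi_Q^{-s}(z).
\]
Then $(u,v,\zeta)$ are global coordinates, and $Q(\zeta)=Q(z)$. On $\{u>2\}$ the functions $(s,h,\zeta)$ are Darboux coordinates, because they are obtained from $(\log u,uv,z)$ by the time-one map of $-sQ(z)$. In these coordinates $\phi^t_{H_0}$ is the translation $s\mapsto s+t$. Define
\[
N_c=\{\,u\ge-2,\ \ |\varrho(u)v|\le c^2w(s)^2,\ \ |\zeta|\le c\,w(s)\,\},\qquad \sigma_c(u,v,z)=(u,c^2v,cz).
\]
The map $\sigma_c$ is conformally symplectic, commutes with $\phi_{H_0}^t$, and sends $N_{c'}$ to $N_{cc'}$. It reads $(s,h,\zeta)\mapsto(s,c^2h,c\zeta)$. For large $s_0$, the \emph{rescaled chart} at $s_0$ is
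\[
\big(s-s_0,\ h/w(s_0)^2,\ \zeta/w(s_0)\big),\qquad |s-s_0|<1 .
\]
Bounds ``in rescaled charts'' are always meant to be uniform in $s_0$.

\begin{lemma}\label{lem:needle}
There is a smooth function $H_1$ on $\R^{2n}$ without critical points, such that $H_1-H_0$ is supported in $N_1\cap\{u\ge-1\}$ and $X_{H_1}$ is $C^1$-bounded in rescaled charts. For all small $\eps>0$, the map $\phi^\eps_{H_1}$ has no fixed point.
\end{lemma}

\begin{proof}
Choose a smooth function $\nu:\R\to(-\infty,0)$ with $\nu'>0$ and $\nu(u)\le u$, such that $\nu(u)=u$ for $u\le-1$ and $\nu(u)=-1/u$ for $u\ge2$. In the coordinates $(u,v,\zeta)$, put
\[
B=b\Big(\frac{\varrho^2v^2}{w^4}+\frac{|\zeta|^2}{w^2}\Big),\qquad
\psi=(1-B)u+B\nu(u),\qquad H_1=\psi\,v+Q(\zeta).
\]
The support condition is clear. Since $\varrho$ and $1/w$ are non-decreasing in $u$, we have $\partial_uB\le0$, and therefore
\[
\partial_u\psi=(1-B)+B\nu'-(u-\nu)\,\partial_uB>0 .
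\]
At a critical point, $\partial_uH_1=0$ forces $v=0$, and then $\partial_\zeta H_1=0$ forces $\zeta=0$. But $\partial_vH_1(u,0,0)=\nu(u)\ne0$. So there is no critical point.

For $u>2$ we have $uv=h-Q(\zeta)$ and
\[
H_1=h-(1+e^{-2s})\,\big(h-Q(\zeta)\big)\,
b\Big(\frac{(h-Q(\zeta))^2}{w^4}+\frac{|\zeta|^2}{w^2}\Big).
\]
In the rescaled chart at $s_0$, the flow is generated by $H_1/w(s_0)^2$. The derivatives of this function are bounded because those of $\log w$ are. This gives the bound on $X_{H_1}$, and shows that its flow is complete.

Let $\eps$ be small. An $\eps$-periodic orbit must meet the support of $H_1-H_0$, since $\phi^\eps_{H_0}$ fixes only the origin. It then stays either in a fixed compact set or in a single rescaled chart. By Yorke's theorem it is constant, which is impossible.
\end{proof}

Consider the Hamiltonian isotopy $k^t=\phi_{H_0}^{-t}\phi_{H_1}^t$, $0\le t\le\eps$. Its vector field is $C^1$-bounded in rescaled charts. If $\eps$ is small, the isotopy is supported in $N'=N_2\cap\{u\ge-\frac32\}$, and $\phi^\eps_{H_0}(N')\subset N_3$.

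\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Theorem \ref{theo:curves}, with $\eps$ so small that the above holds for each $Q=Q_i$. We fix $i$ and drop it from the notation. Write $\Lambda=\phi^\eps_{H_0}$.

\medskip\noindent\textbf{Step 1. Extending the chart at $q$ along $\alpha$.}
The substitution $(u,v)\mapsto(\lambda u,v/\lambda)$ preserves $H_0$. Using it, we may assume that the chart at $q$ contains the segment $[-2,4]$ of the $u$-axis, that $g=\Lambda$ near this segment, and that $[-2,0]$ meets none of the curves. Let $\Xi$ be the parametrization given by this chart. For $c$ small, the rule $\Xi\circ\Lambda=g\circ\Xi$ extends it to a symplectic immersion
\[
\Xi:N_{3c}\to M\setminus\{p\}.
\]
Indeed, the backward orbit of a point of $N_{3c}\cap\{u>3\}$ reaches $\{2<u\le3\}$ at distance $O(c)$ from the axis. The positive $u$-axis is mapped onto $\alpha$.

Near $p$, on $\{U>0\}$, define Darboux coordinates, again called $(s,h,\zeta)$, by
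\begin{equation}\label{eq:straight}
U=a(s),\qquad h=-U^{1+\delta}V,\qquad \zeta=Z .
\end{equation}
The horn becomes $\{s>\mathrm{const},\ |h|<c_0w^2,\ |\zeta|<c_0w\}$, and on it $g$ is the translation $s\mapsto s+\eps$. Read $\Xi$ in the coordinates $(s,h,\zeta)$ of source and target, near a segment $[s_1,s_1+2\eps]$ of the axis with $s_1$ large. There it commutes with the translation. So it extends to a symplectic embedding $G=(G_s,G_h,G_\zeta)$ of a uniform neighborhood of the whole $s$-axis, which commutes with the translation and satisfies $G(s,0,0)=(s+\mathrm{const},0,0)$.

Along the axis, $G$ preserves $\omega$ and $\partial_s$, hence also $dh$. Thus
\[
G_h=h+O(h^2+|\zeta|^2),\qquad G_\zeta=O(|h|+|\zeta|),
\]
with the corresponding bounds on derivatives. It follows that
\begin{equation}\label{eq:G}
\text{the differential of }\sigma_\lambda^{-1}G\sigma_\lambda\text{ is bounded on }\{|h|,|\zeta|\le R\},\text{ uniformly as }\lambda\to0,
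\end{equation}
for each $R$. The inverse differential is then bounded too, as these maps are symplectic.

On $N_{3c}\cap\{s\ge s_1\}$ we have $|h|\lesssim c^2w^2$ and $|\zeta|\lesssim cw$. For small $c$, the map $G$ therefore sends this set into the horn. Since $w$ is decreasing, backward orbits stay in this set as long as $s\ge s_1$. Induction along orbits now gives $\Xi=G$ on it. In particular $\Xi$ is injective on this set, and tends to $p$ at infinity. It is also injective on the axis. Hence, for $c$ small, $\Xi$ is a proper embedding of $N_{3c}$ in $M\setminus\{p\}$. Shrinking $c$, the images for the different indices $i$ are disjoint.

\medskip\noindent\textbf{Step 2. Transplanting the model.}
Fix such a $c$. Let $\kappa^t=\Xi\,\sigma_ck^t\sigma_c^{-1}\,\Xi^{-1}$, extended by the identity. This is a smooth Hamiltonian isotopy of $M\setminus\{p\}$, supported in $S=\Xi(\sigma_cN')$. By \eqref{eq:G}, its vector field and the differentials $D\kappa^t$ are bounded in the rescaled charts associated with \eqref{eq:straight}.

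A unit step in the three directions of such a chart changes $U$, $V$ and $Z$ by amounts of order $r^{1+\delta}$, $r^{1+5\delta}$ and $r^{1+3\delta}$ respectively. In the metric of $M$, the vector field is thus $O(r^{1+\delta})$, and $\|D\kappa^t\|\lesssim r^{-4\delta}$. The Hamiltonian vanishes outside $S$, so it extends continuously by $0$ at $p$. By Lemma \ref{lem:cutoff}, $\kappa^\eps\in\G(4\delta)$.

\medskip\noindent\textbf{Step 3. Counting fixed points.}
Restore the indices and set
\[
f=g\circ\kappa_1^\eps\circ\dots\circ\kappa_m^\eps\in\G(2+12\delta).
\]
Outside the sets $S_i$ we have $f=g$. Since $q_i\in S_i$, the only fixed point there is $p$. A point of $S_i$ has the form $x=\Xi_i\sigma_c(y)$ with $y\in N'$, and
\[
f(x)=\Xi_i\sigma_c\big(\Lambda k^\eps(y)\big)=\Xi_i\sigma_c\big(\phi^\eps_{H_1}(y)\big).
\]
The points $y$ and $\phi^\eps_{H_1}(y)$ lie in $N_3$ and are distinct by Lemma \ref{lem:needle}. Hence $f(x)\ne x$.
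\end{proof}

\subsection{Building the initial map from a Morse function}\label{sec:initial}

We now turn to Theorem \ref{theo:curves}, beginning with an approximate version.

\begin{prop}\label{prop:initial}
There are points $p,q_i$ and non-degenerate quadratic forms $Q_i$ such that, for all small $\eps>0$, there is $f_0\in\G(0)$ with the following properties.
\begin{enumerate}
\item The fixed points of $f_0$ are $p,q_1,\dots,q_m$. Denote their complement by $W$.
\item Near $q_i$, the map $f_0$ has the form given in Theorem \ref{theo:curves}. Near $p$, there are disjoint conical neighborhoods of the $m$ positive $U$-axes on which $f_0^{\pm1}=\phi^{\pm\eps}_{-U^{1+\delta}V}$.
\item For every Riemannian distance $d'$ on $W$ and every $\eta>0$, there are smooth curves $\alpha_i:\R\to W$, with ends as in Theorem \ref{theo:curves}, such that
\begin{equation}\label{eq:almost}
d'\big(\alpha_i(t),f_0^{-1}(\alpha_i(t+1))\big)<\eta\quad\text{for all }t.
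\end{equation}
\end{enumerate}
\end{prop}

The proof uses two lemmas. The first lets us change the linear part of a fixed point.

\begin{lemma}\label{lem:slow}
Let $(P_\tau)_{\tau\in[0,1]}$ be a smooth path of quadratic forms on $\R^{2n}$ such that $1$ is never an eigenvalue of $\phi^1_{P_\tau}$. Given a ball centered at $0$, there is a function $\tau(|x|)$, equal to $0$ outside the ball and to $1$ near $0$, such that the time-one map of $K(x)=P_{\tau(|x|)}(x)$ fixes only $0$.
\end{lemma}

\begin{proof}
For any $\mu>0$ we can choose $\tau$ with $|x|\,|\tau'(|x|)|\le\mu$. Then $X_K(x)=X_{P_{\tau(|x|)}}(x)+O(\mu|x|)$. In unit time, $|x|$ changes by a bounded factor along trajectories, so $\tau$ changes by $O(\mu)$. By Gronwall's inequality, $\phi_K^1(x)=\phi^1_{P_{\tau(|x|)}}(x)+O(\mu|x|)$. As $|\phi^1_{P_\tau}(x)-x|\gtrsim|x|$ uniformly in $\tau$, any small $\mu$ will do.
\end{proof}

The second lemma is the recurrence argument used in \cite{BHS1}.

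\begin{lemma}\label{lem:chain}
Let $\phi^t$ be a smooth volume-preserving flow on a connected manifold $W_0$ of finite volume, and let $d'$ be a distance inducing its topology. Given $x,y\in W_0$ and $\eta>0$, there are $T>0$ and a smooth curve $\alpha:\R\to W_0$ such that $\alpha(t)=\phi^t(x)$ for $t\le0$, $\alpha(t)=\phi^{t-T}(y)$ for $t\ge T$, and $d'(\alpha(t),\phi^{-1}(\alpha(t+1)))<\eta$ for all $t$.
\end{lemma}

\begin{proof}
Cover a path from $x$ to $y$ by balls $B_1\ni x,\dots,B_N\ni y$, consecutive ones overlapping, so small that $\phi^t(B_j\cup B_{j+1})$ has diameter less than $\eta$ for $|t|\le1$. By Poincar\'e recurrence there are $x_j\in B_j$ and $T_j\ge3$ with $y_j=\phi^{T_j}(x_j)\in B_j$. Put $y_0=x$ and $x_{N+1}=y$. For $0\le j\le N$, let $c_j:[0,1]\to B_j\cup B_{j+1}$ be a path from $y_j$ to $x_{j+1}$, constant near its ends, where $B_0=B_1$ and $B_{N+1}=B_N$.

We build $\alpha$ by following $t\mapsto\phi^t(c_j(t))$ for $t\in[0,1]$, then the trajectory $\phi^t(x_{j+1})$ for $t\in[1,T_{j+1}]$, and so on. The points $\alpha(t)$ and $\phi^{-1}(\alpha(t+1))$ are then either equal, or both lie in one of the sets $\phi^{t'}(B_j\cup B_{j+1})$ with $|t'|\le1$.
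\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:initial}]
\textbf{Step 1. The function.}
Take a Morse function $H$ with at least one critical point $p$ which is not a local extremum, and let $q_1,\dots,q_m$ be the other critical points. By the Morse lemma, after composing $H$ with a diffeomorphism, we may assume that it has the following forms in Darboux charts, up to additive constants. Near a local extremum it is $\pm|x|^2/2$. Near any other $q_i$ it is $uv+Q_i(z)$. Near $p$ it is an indefinite quadratic form $P$.

Choose distinct unit vectors $e_1,\dots,e_m$ in the chart at $p$, and for each $i$ unitary coordinates $(U,V,Z)$ in which $e_i=(1,0,0)$. On the unit sphere, $-U^{1+\delta}V$ vanishes at $e_i$ and is a submersion there. The same is true of $P$ at each point of its zero set, which is a non-empty hypersurface. So there is a diffeomorphism $\varphi$ of the sphere, isotopic to the identity, with $P\circ\varphi=-U^{1+\delta}V$ near each $e_i$.

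The map $x\mapsto|x|^{1+\delta/2}\varphi(x/|x|)$, defined near $0$, extends to a homeomorphism of $M$ which is supported in the chart and is a diffeomorphism away from $p$. We replace $H$ by its composition with this homeomorphism. The critical points are unchanged. Near $p$, the function $H-H(p)$ is now homogeneous of degree $2+\delta$, and equals $-U^{1+\delta}V$ on a cone around each $e_i$. In particular $X_H$ is Lipschitz. By Yorke's theorem and Lemma \ref{lem:cutoff}, for small $\eps$ the map $\phi^1_{\eps H}$ fixes only the critical points and lies in $\G(0)$.

\medskip\noindent\textbf{Step 2. Giving the extrema an unstable direction.}
Near a local extremum write $x=(z_1,z_2,z'')\in\C\times\C\times\C^{n-2}$, and let
\[
P(\theta_1,\theta_2)=\pm\tfrac12\big(\theta_1|z_1|^2+\theta_2|z_2|^2+\eps|z''|^2\big).
\]
Apply Lemma \ref{lem:slow} to the straight path from $P(\eps,\eps)$ to $P(\frac\pi2,\frac{3\pi}2)$. This changes $\eps H$ into a Hamiltonian $K_1$ whose flow preserves $|x|$ near each extremum. Up to a constant, $K_1$ equals $P(\frac\pi2,\frac{3\pi}2)$ on a small ball $B$ around it.

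The form $P(\frac\pi2,-\frac\pi2)$ has the same time-one map as $P(\frac\pi2,\frac{3\pi}2)$, and the same trajectories in the $z_1$-plane. In suitable unitary coordinates it equals $\frac\pi2(u_1v_2-u_2v_1)\pm\frac\eps2|z''|^2$. Join it by a straight path to
\[
\eps\big(u_1v_1+u_2v_2\pm\tfrac12|z''|^2\big).
\]
Along this path the eigenvalues of the time-one map are $e^{\pm\tau\eps\pm i(1-\tau)\pi/2}$ and, if $n>2$, $e^{\pm i\eps}$. None equals $1$. Lemma \ref{lem:slow} gives a Hamiltonian $K_2$ on $B$, equal to $P(\frac\pi2,-\frac\pi2)$ outside a smaller closed ball $B'$.

Define $f_0=\phi^1_{K_2}$ on each ball $B$, and $f_0=\phi^1_{K_1}$ outside the balls $B'$. The two definitions agree on $B\setminus B'$. The map $f_0$ differs from $\phi^1_{\eps H}$ by a Hamiltonian diffeomorphism supported near the extrema. It satisfies properties 1 and 2, with $Q_i=u_2v_2\pm\frac12|z''|^2$ at the extrema.

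\medskip\noindent\textbf{Step 3. The curves.}
Let $W_1$ be $W$ with the balls $B'$ removed. It is connected and invariant under the flow of $K_1$. If $q_i$ is not an extremum, apply Lemma \ref{lem:chain} in $W_1$, from a point of the positive $u$-axis near $q_i$ to a point of the $i$-th positive $U$-axis near $p$.

If $q_i$ is an extremum, first apply the lemma to the flow of $K_2$ on $B\setminus\{q_i\}$, from the positive $u_1$-axis to a point of the $z_1$-plane in $B\setminus B'$. The trajectory of that point is common to $K_1$ and $K_2$. Follow it for two units of time, and continue in $W_1$ as before.
\end{proof}

\subsection{Shifting the action along a ray}\label{sec:twist}

The next proposition is the heart of the construction. What matters is that the bound in its second item is independent of $A$.

\begin{prop}\label{prop:twist}
Let $(U,V,Z)$ be Darboux coordinates centered at $p$, and let $\eta_0,r_0>0$ be small. There is a smooth function $\chi:M\setminus\{p\}\to[0,1]$ such that:
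\begin{enumerate}
\item $\chi$ is supported in $\{0<U\le r_0,\ |V|+|Z|\le\eta_0U\}$ and equals $1$ on some horn.
\item The flow of $\chi$ is complete, and $|\phi^A_\chi(x)-x|\le\eta_0|x|^{1+\delta}$ for all $A\in\R$.
\item For each $A\in\R$, the map $\phi_\chi^A$, extended by $p\mapsto p$, belongs to $\G(2+8\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. The function $\chi$.}
On $\{U>0\}$ we use the Darboux coordinates
\[
\tilde U=U^{1+\delta},\qquad \tilde V=\frac{V}{(1+\delta)U^\delta},\qquad Z\in\C^{n-1}.
\]
Let $\lambda_0$ be the radial Liouville form on $\C^{n-1}$, and let $\lambda=\frac12(\tilde Ud\tilde V-\tilde Vd\tilde U)+\lambda_0(Z)$. The hyperplane $\Pi=\{\tilde U=1\}$ is a contact manifold whose symplectization is our half-space. For $\mu>0$ small, consider the knot
\[
\gamma(\vartheta)=\big(1,\ \mu^2\sin\vartheta,\ (\mu(e^{i\vartheta}-1),0,\dots,0)\big)\in\Pi .
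\]
It passes through $(1,0,0)$, and $\lambda(\gamma')=\mu^2/2$. By the neighborhood theorem for transverse knots \cite[Section 2.5]{Ge}, there are coordinates $(\vartheta,\xi)\in S^1\times\C^{n-1}$ near $\gamma=\{\xi=0\}$ in which
\[
\lambda|_\Pi=e^{E}\big(\tfrac{\mu^2}2d\vartheta+\lambda_0(\xi)\big),
\]
where the function $E$ vanishes on $\gamma$. Extend $\vartheta$, $\xi$ and $E$ to be constant along the rays of $(\tilde U,\tilde V,Z)$-space, and put $\rho=\tilde U^2e^E$. Then
\[
\lambda=\tfrac{\mu^2}{2}\rho\,d\vartheta+\lambda_0(\sqrt\rho\,\xi).
\]
Hence $\rho$ and $I=\rho|\xi|^2$ Poisson commute, and their flows rotate $\vartheta$ and $\xi$ respectively, at constant speeds. For small $\rho_0,t_0>0$, define
\[
\chi=b\Big(\frac\rho{\rho_0}\Big)\;b\Big(\frac{I}{t_0^2\,\rho^{1+\delta}}\Big).
\]
As a function of $\rho$ and $I$, it has a complete flow. This flow preserves $\rho$ and $|\xi|$, and in time $A$ rotates $\vartheta$ and $\xi$ by constant multiples of $A\,\partial_\rho\chi$ and $A\,\partial_I\chi$.

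On the support of $\chi$ we have $|\xi|\le t_0\rho^{\delta/2}$. There, with a constant $C_\mu$ depending on $\mu$,
\[
|\tilde V|+|Z|\le(3\mu+C_\mu t_0)\,\tilde U,\qquad
\big|\tilde U/\sqrt\rho-1\big|\le C_\mu t_0\,U^\delta .
\]
By the second inequality, $U$ varies by $O(C_\mu t_0U^{1+\delta})$ along an orbit. Choosing $\mu$, then $t_0$ and $\rho_0$, small enough, we obtain item 2 and the condition on the support. On a horn, $|\xi|\lesssim(|\tilde V|+|Z|)/\tilde U\lesssim c_0U^{2\delta}\lesssim c_0\rho^{\delta/2}$, since $\delta\le1$. So $\chi=1$ on the horn when $c_0$ is small.

\medskip\noindent\textbf{Step 2. The derivative.}
Fix $A$. For small $\rho$, the two angles of rotation have the form
\[
\rho^{-1}\,b_1(|\xi|^2\rho^{-\delta})\qquad\text{and}\qquad \rho^{-1-\delta}\,b_2(|\xi|^2\rho^{-\delta}),
\]
with $b_1,b_2$ smooth and compactly supported. In the coordinates $(\log\rho,\vartheta,\xi)$, the derivative of $\phi_\chi^A$ is therefore $O(\rho^{-1-\delta})$. The Euclidean metric of $(\tilde U,\tilde V,Z)$ is comparable to $\rho$ times the flat metric of these coordinates. As $\rho$ is preserved, the same bound holds in the coordinates $(\tilde U,\tilde V,Z)$.

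On the support, the change from $(U,V)$ to $(\tilde U,\tilde V)$ and its inverse have derivatives $O(U^{-\delta})$. Since $\rho\asymp U^{2+2\delta}$ and $U\asymp r$, we get
\[
\|D\phi^A_\chi\|\lesssim r^{-2(1+\delta)^2-2\delta}\lesssim r^{-2-8\delta}.
\]

\medskip\noindent\textbf{Step 3. The map $\phi_\chi^A$ is a Hamiltonian homeomorphism.}
This needs proof, because $\chi$ is discontinuous at $p$. Write $\chi=\sum_{k\ge0}\chi_k$, where $\chi_k$ is defined like $\chi$ with first factor $b(4^k\rho/\rho_0)-b(4^{k+1}\rho/\rho_0)$. The $\chi_k$ are smooth on $M$, take values in $[0,1]$, and Poisson commute. The function $\chi_k$ is supported in a ball around $p$ of radius $R_k=C2^{-k/2}$. The partial products of the maps $\phi^A_{\chi_k}$ show that $\phi_\chi^A$ has an isolated singularity at $p$.

We now use Sikorav's trick; see \cite[Section 5.6]{HZ}. For $k$ large, let $N=\lceil R_k^{-1/2}\rceil$. Let $T$ be a translation of length $3R_k$, cut off outside a ball of radius $O(NR_k)$, so that the maps
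\[
g_j=T^j\phi^{A/N}_{\chi_k}T^{-j},\qquad 0\le j<N,
\]
have disjoint supports. It is generated by a Hamiltonian of size $O(NR_k^2)$. With $\Psi=\prod_jg_j^{N-1-j}$ we have $\Psi T\Psi^{-1}T^{-1}=g_0^{N-1}g_1^{-1}\cdots g_{N-1}^{-1}$, and hence
\[
\phi^A_{\chi_k}=(g_0g_1\cdots g_{N-1})\circ(\Psi T\Psi^{-1})\circ T^{-1}.
\]
Each of the three factors is generated by a Hamiltonian of sup norm $O(R_k^{1/2})$, supported in a ball of radius $O(R_k^{1/2})$. The same is then true of $\phi^A_{\chi_k}$.

Run these isotopies one after another, the $k$-th on a time interval of length $\asymp(k+1)^{-2}$. The reparametrized Hamiltonians tend to $0$ uniformly, and their supports shrink to $p$. Thus the finite concatenations converge uniformly, together with their Hamiltonians, and the limit isotopy ends at $\phi^A_\chi$.
\end{proof}

\subsection{Connecting the fixed points to $p$}\label{sec:connect}

\begin{proof}[Proof of Theorem \ref{theo:curves}]
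Let $f_0$ and $W$ be given by Proposition \ref{prop:initial}. By construction $f_0$ can be taken $C^0$-small, so that $D(x)=d(x,f_0^{-1}(x))$ is smooth and positive on $W$. Let $d'$ be the distance on $W$ obtained by dividing the length element of $M$ by $D$. The function $D$ is Lipschitz on $M$. This implies that $d'$ is complete, that
\begin{equation}\label{eq:far}
\inf_{x\in W}d'(x,f_0^{-1}(x))>0,
\end{equation}
and that points at small $d'$-distance $\eta$ are joined by a short geodesic of $M$ of $d'$-length $O(\eta)$.

Let $\eta>0$ be small, and take curves $\alpha_i$ satisfying \eqref{eq:almost}. Put $\beta_i(t)=f_0^{-1}(\alpha_i(t+1))$, so that $\beta_i=\alpha_i$ outside a compact interval. After a generic compactly supported perturbation, the $\alpha_i$ are proper embeddings in $W$ and the sets $\alpha_i(\R)\cup\beta_i(\R)$ are pairwise disjoint.

Apply Proposition \ref{prop:twist} along each of the $m$ rays at $p$. We obtain functions $\chi_i$ with disjoint supports in $W$. We take $r_0$ so small that the support of $\chi_i$ meets our curves only along the final straight part of $\alpha_i$, where $\alpha_i=\beta_i$. On the cones around the rays we have $D\gtrsim r^{1+\delta}$. So, for $\eta_0$ small, all orbits of $\chi_i$ have $d'$-diameter less than $\eta$. For real numbers $A_1,\dots,A_m$, set
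\[
\tau=\phi^{A_1}_{\chi_1}\circ\dots\circ\phi^{A_m}_{\chi_m}\in\G(2+8\delta).
\]

Join $\alpha_i$ to $\beta_i$ by short geodesics, and then $\beta_i$ to $\tau^{-1}\circ\beta_i$ by the flow of $-\chi_i$. This homotopy is compactly supported, because $\chi_i=1$ on a horn. Its tracks have diameter $O(\eta)$, independently of $A_i$. The area of its first part does not depend on $A_i$. The area of its second part is
\[
\pm A_i\int_{\beta_i}d\chi_i=\pm A_i ,
\]
since $\chi_i$ equals $0$ at one end of $\beta_i$ and $1$ at the other. We choose $A_i$ so that the total area vanishes.

Corollary \ref{cor:hp} now gives a Hamiltonian diffeomorphism $\theta$, compactly supported in $W$ and moving points by $O(\eta)$ for $d'$, such that $\theta\circ\alpha_i=\tau^{-1}\circ\beta_i$ for all $i$. Let
\[
g=f_0\circ\tau\circ\theta\in\G(2+8\delta).
\]
Then $g(\alpha_i(t))=f_0(\beta_i(t))=\alpha_i(t+1)$. A fixed point $x\in W$ of $g$ would satisfy $\tau\theta(x)=f_0^{-1}(x)$, which contradicts \eqref{eq:far} for $\eta$ small. Finally, $\tau\theta$ is the identity near each $q_i$ and on a horn around each ray, so $g=f_0$ there. This proves Theorem \ref{theo:curves}, and with it Theorem \ref{theo:main}.
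\end{proof}

\section{Proof of Theorem \ref{theo:sharp}}\label{sec:sharp}

We use two facts about generating functions. First, a Legendrian in $J^1\T^{2n}$ which is Legendrian isotopic to the zero section has a generating function $\Phi$ quadratic at infinity \cite{Ch}. Second, each non-zero class $\mathfrak a\in H^*(\T^{2n};\Z/2)$ selects a critical value $c(\mathfrak a,\Phi)$, which depends continuously on $\Phi$ and satisfies
\begin{equation}\label{eq:triangle}
c(\mathfrak a\smile \mathfrak b,\Phi+h)\ge c(\mathfrak a,\Phi)+c(\mathfrak b,h)
\end{equation}
for every smooth function $h$ on $\T^{2n}$, whenever $\mathfrak a\smile \mathfrak b\ne0$ \cite{Vi}. Step 3 below adapts the Lusternik--Schnirelmann argument of \cite{Ho,BHS2,BHS3}.

\medskip\noindent\textbf{Step 1. The action is almost constant on small shells.}
Let $r_k\to0$, and let $f_k$ be a Hamiltonian diffeomorphism equal to $f$ outside the balls $B(p,r_k)$, $p\in P$. For some $C\ge1$ and all large $k$,
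\[
f_k(B(p,r_k))=f(B(p,r_k))\subset B(p,Cr_k).
\]
In particular $f_k\to f$ uniformly. Let $F_k$ be the lift of $f_k$ to $\R^{2n}$ given by a Hamiltonian isotopy. Since $F_k-\mathrm{id}$ has mean zero, the $F_k$ converge uniformly to a lift $F$ of $f$. Let $P_0\subset P$ be the projection of the fixed point set of $F$.

Let $J$ be the standard complex structure. The map $(x,y)\mapsto(q,\xi)=(\frac{x+y}2,J(y-x))$ identifies $(\R^{2n}\times\R^{2n})/\Z^{2n}$ with $T^*\T^{2n}$. It sends the graph of $F_k$ to an exact Lagrangian, parametrized by $x\in\T^{2n}$. A primitive $S_k(x)$ of $\xi\,dq$ lifts this Lagrangian to a Legendrian $L_k$, isotopic to the zero section.

For $p\in P_0$, on the shell $r_k\le d(x,p)\le2Cr_k$ we have
\[
|dS_k|\lesssim r_k\,(1+\|Df\|)=o(1/r_k).
\]
Any two points of the shell are joined within it by a path of length $O(r_k)$. So on the shell $|S_k-s_{k,p}|\le\epsilon_k$, for some constants $s_{k,p}$ and positive numbers $\epsilon_k\to0$.

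\medskip\noindent\textbf{Step 2. Compressing the actions inside the shells.}
We have no control on $S_k$ inside $B(p,r_k)$, so we deform $L_k$ there. Choose a diffeomorphism $T$ of $\R$ with $0<T'\le1$, which is the identity within $2\epsilon_k$ of $s_{k,p}$ and maps the bounded set $S_k(B(p,r_k))$ to within $3\epsilon_k$ of $s_{k,p}$. Put $T_\sigma=(1-\sigma)\mathrm{id}+\sigma T$ for $\sigma\in[0,1]$. Apply the contactomorphisms
\[
(q,\xi,t)\mapsto(q,\,T_\sigma'(t)\xi,\,T_\sigma(t))
\]
to the part of $L_k$ parametrized by $B(p,2Cr_k)$, leaving the rest unchanged.

Only points parametrized by $x\in B(p,r_k)$ actually move. Since $0<T'_\sigma\le1$, their images correspond to pairs of points on the segment from $x$ to $F_k(x)$, which lies in $B(p,Cr_k)$. They thus never meet the part of $L_k$ parametrized by the complement of $B(p,2Cr_k)$. Doing this for all $p\in P_0$ gives an isotopy of embedded Legendrians.

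Let $L_k'$ be the final Legendrian and $\Phi_k$ a generating function for it. The critical values of $\Phi_k$ are the values of $t$ on $L_k'\cap\{\xi=0\}$. For large $k$, they lie in a union of $|P_0|$ intervals of length $6\epsilon_k$.

\medskip\noindent\textbf{Step 3. A uniform gap between critical values.}
Fix a union $\mathcal U$ of disjoint small closed balls centered at the points of $P$. There is $c_1>0$ such that, for all large $k$, we have $|\xi|\ge c_1$ at every point of $L'_k$ lying over the complement of $\mathcal U$. Indeed, the points moved in Step 2 lie over $\mathcal U$. For the others, $|\xi|=|F_k(x)-x|$ is small only when $x$, and hence $q$, is close to $P_0$.

Choose a smooth function $h\ge0$ with zero set $\mathcal U$ and $|dh|<c_1$. The functions $\Phi_k+\sigma h$, $\sigma\in[0,1]$, all have the same critical points and critical values. These values form a set of measure zero, so by continuity $c(\mathfrak a,\Phi_k+h)=c(\mathfrak a,\Phi_k)$ for all $\mathfrak a\neq0$.

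Let $\mathfrak b_1,\dots,\mathfrak b_{2n}$ be a basis of $H^1(\T^{2n};\Z/2)$. Each $\mathfrak b_j$ vanishes on a neighborhood of $\mathcal U$, so $c_2=\min_jc(\mathfrak b_j,h)$ is positive, and it is independent of $k$. By \eqref{eq:triangle}, the $2n+1$ critical values
\[
c(1,\Phi_k),\quad c(\mathfrak b_1,\Phi_k),\quad\dots,\quad c(\mathfrak b_1\smile\dots\smile \mathfrak b_{2n},\Phi_k)
\]
increase by at least $c_2$ at each step. Once $6\epsilon_k<c_2$, no two of them lie in the same interval from Step 2. Hence $|P|\ge|P_0|\ge2n+1$. \qed

\end{document}
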